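\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\mC}{\mathbb C}
\newcommand{\mP}{\mathbb P}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\sO}{\mathcal O}
\newcommand{\sD}{\mathcal D}
\newcommand{\sP}{\mathcal P}
\newcommand{\rH}{\mathrm H}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Br}{\operatorname{Br}}

\begin{document}
\title{Calabi--Yau manifolds derived equivalent\\ to their universal covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every odd prime $p$, we construct a Calabi--Yau manifold of dimension $2p-3$ with fundamental group $(\mZ/p)^2$ which is derived equivalent to its universal cover. The cover has holonomy $\mathrm{SU}(2p-3)$. Its integral cohomology has $p$-torsion, but no torsion in degrees at most $p-2$; in particular, its Brauer group vanishes for $p\geq5$.
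\end{abstract}
\maketitle

\section{Introduction}

All varieties below are complex. We fix an odd prime $p$ and an elliptic curve $E$, and write $G:=E[p]\simeq(\mZ/p)^2$. A \emph{Calabi--Yau manifold} is a smooth projective variety $M$ of dimension $d\geq3$ with trivial canonical bundle and with $H^i(M,\sO_M)=0$ for $0<i<d$. Products are thereby excluded, and a simply connected Calabi--Yau manifold has holonomy $\mathrm{SU}(d)$.

Behind the study of homological projective duality for ${\sf S}^2\mP^4$ by Hosono and Takagi \cite{HT1} lies a pair of derived equivalent Calabi--Yau threefolds \cite{HT2}. One, the Reye congruence, has fundamental group $\mZ/2$. The other, the double quintic symmetroid, is simply connected. Thus the derived category of a Calabi--Yau manifold does not detect whether it is simply connected. The same phenomenon had been found by Bak \cite{Bak} and Schnell \cite{Sch} for a threefold of Gross and Popescu and its quotient by $(\mZ/8)^2$ (see also \cite{GP}). Addington \cite{Ad} showed that in both cases the change of fundamental group forces a change of Brauer group.

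These examples are sporadic. The duality for ${\sf S}^2\mP^n$ has been constructed for all $n$ by Rennemo \cite{Ren}, but the Calabi--Yau sections on the dual side become singular as $n$ grows. As far as we know, the literature contains no such pair of Calabi--Yau manifolds in dimension greater than three. It also leaves open whether the groups that can be lost in this way have bounded order, and whether they must leave a trace in the Brauer group.

We answer both questions in the negative. Consider the Hilbert scheme of $p$ points on $E\times\mP^1$. Adding the points in $E$ and projecting them to $\mP^1$ defines a morphism
\[
(E\times\mP^1)^{[p]}\longrightarrow E\times{\sf S}^p\mP^1=E\times\mP^p .
\]
Let $Y$ be the inverse image of $\{0\}\times\Pi$, where $\Pi\subset\mP^p$ is a general linear subspace of codimension two. The group $G$ acts on $Y$ by translations, and we set $X:=Y/G$. We prove that \emph{$X$ and $Y$ are Calabi--Yau manifolds of dimension $2p-3$, and $Y$ is the universal cover of $X$} (Theorem \ref{thm:CY}), and that
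\[
\sD^b(X)\simeq\sD^b(Y)
\]
(Theorem \ref{thm:equiv}). Together with \cite{HT2}, this shows that every prime divides the order of the fundamental group of a Fourier--Mukai partner of some simply connected Calabi--Yau manifold.

We then determine a range of degrees in which the lost torsion reappears. \emph{The integral cohomology of $Y$ has $p$-torsion, but it is torsion free in degrees at most $p-2$} (Theorem \ref{thm:tors}). Hence $\Br(Y)=0$ for $p\geq5$, and no range of degrees fixed independently of the dimension can take over the role of the Brauer group. It also follows that every prime occurs as the order of a torsion class on a simply connected Calabi--Yau manifold.

The equivalence combines the McKay correspondence with the Fourier--Mukai transform between two dual abelian varieties carrying an action of the symmetric group. This pair of orbifolds, attached to $\mathrm{SL}_p$ and $\mathrm{PGL}_p$, is of the kind studied by Thaddeus \cite{Th}. Equivariant Fourier--Mukai transforms have been used in a similar way by Ploog \cite{Pl}, by Magni \cite{Ma} for generalized Kummer varieties, and by Petrov in the appendix to \cite{AB}. Oguiso and Schr\"oer \cite{OS} obtained Calabi--Yau manifolds from Hilbert schemes of bielliptic surfaces. The new point here is a numerical coincidence. Two hyperplane sections make the canonical bundle trivial, and when the number of points is prime, the same two sections remove all the fixed points of $G$.

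We do not obtain a homological projective duality, and the construction does not reach $(\mZ/n)^2$ for composite $n$ (Remark \ref{rem:composite}).

\section{\bf Basic results}

\subsection{McKay correspondence}
Let a finite group $\Gamma$ act faithfully on a smooth projective variety $M$. A \emph{$\Gamma$-cluster} is an invariant finite subscheme $\zeta\subset M$ such that $H^0(\sO_\zeta)$ is the regular representation. Clusters are parameterized by a projective scheme $\Gamma\text{-}\Hilb(M)$ over $M/\Gamma$. We denote by $\rH_\Gamma(M)$ the closure in it of the locus of free orbits, with the reduced structure. We write $\sD^b_\Gamma(M)$ for the bounded derived category of equivariant coherent sheaves.

\begin{thm}[{\cite[Thm.~1.1]{BKR}}]\label{thm:BKR}
Suppose that the stabilizer of each point of $M$ acts on the tangent space with determinant one, and that
\[
\dim\bigl(\rH_\Gamma(M)\times_{M/\Gamma}\rH_\Gamma(M)\bigr)\leq\dim M+1 .
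\]
Then $\rH_\Gamma(M)\to M/\Gamma$ is a crepant resolution, and $\sD^b(\rH_\Gamma(M))\simeq\sD^b_\Gamma(M)$.
\end{thm}

For a smooth projective surface $S$, let $S^{(n)}$ be the symmetric product and $S^{[n]}$ the Hilbert scheme of $n$ points.

\begin{thm}\label{thm:Hilb}
\begin{enumerate}
\item $S^{[n]}$ is smooth and irreducible of dimension $2n$. The fiber of $S^{[n]}\to S^{(n)}$ over a cycle with $k$ distinct points is connected of dimension $n-k$.
\item $S^{[n]}\simeq\rH_{\mathfrak S_n}(S^n)$ over $S^{(n)}$.
\end{enumerate}
\end{thm}

\begin{proof}
Assertion (1) is due to Fogarty \cite{Fo} and Brian\c con \cite{Bri}. Assertion (2) is Haiman's theorem \cite{Ha}; for arbitrary surfaces, see also \cite[\S1]{Sca}.
\end{proof}

\begin{lem}\label{lem:etale}
Let a finite group $N$ act on $M$, commuting with $\Gamma$, and suppose that $N$ acts freely on $M/\Gamma$. Set $M':=M/N$. Then $M\to M'$ is \'etale and preserves $\Gamma$-stabilizers, and
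\[
\rH_\Gamma(M)\simeq\rH_\Gamma(M')\times_{M'/\Gamma}M/\Gamma .
\]
In particular, $\rH_\Gamma(M')\simeq\rH_\Gamma(M)/N$.
\end{lem}

\begin{proof}
The group $N$ acts freely on $M$. The morphism
\[
M\longrightarrow M'\times_{M'/\Gamma}M/\Gamma
\]
is a morphism of $N$-torsors over $M'$, hence an isomorphism. This gives the assertion on stabilizers.

Let $\zeta$ be a flat family of clusters over a scheme $T$. The invariant part of the direct image of $\sO_\zeta$ is $\sO_T$. Hence $\zeta$ determines a morphism $T\to M/\Gamma$, and $\zeta$ is a closed subscheme of $M\times_{M/\Gamma}T$. The same holds for $M'$. By the isomorphism above,
\[
\Gamma\text{-}\Hilb(M)\simeq\Gamma\text{-}\Hilb(M')\times_{M'/\Gamma}M/\Gamma .
\]
The loci of free orbits correspond, and \'etale base change preserves closures and reducedness.
\end{proof}

\subsection{Equivariant Fourier--Mukai transform}

\begin{prop}\label{prop:Mukai}
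Let a finite group $\Gamma$ act on a smooth projective variety $Z$, and on an abelian variety $A$ by group automorphisms. Let $\gamma\in\Gamma$ act on the dual abelian variety $\widehat A$ by $(\gamma^{-1})^*$. Then
\[
\sD^b_\Gamma(A\times Z)\simeq\sD^b_\Gamma(\widehat A\times Z).
\]
\end{prop}

\begin{proof}
The normalized Poincar\'e bundle $\sP$ on $A\times\widehat A$ is invariant under the diagonal action of $\Gamma$. For each $\gamma$, there is a unique isomorphism $\gamma^*\sP\simeq\sP$ which is the identity on the fiber at the origin. By uniqueness, these isomorphisms satisfy the cocycle condition. Thus $\sP\boxtimes\sO_{\Delta_Z}$ is linearized for the diagonal action.

By \cite{Mu}, this object is the kernel of an equivalence $\sD^b(A\times Z)\simeq\sD^b(\widehat A\times Z)$. A diagonally linearized kernel of an equivalence induces an equivalence of the equivariant categories (\cite[Lem.~5]{Pl}; see also \cite{KS}).
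\end{proof}

\subsection{Fundamental groups of quotients}

\begin{thm}\label{thm:pi1}
\begin{enumerate}
\item Let $\Gamma$ act properly discontinuously on a connected and simply connected manifold $U$. Let $\Gamma^{\mathrm{fix}}$ be the normal subgroup generated by the elements having a fixed point. Then $\pi_1(U/\Gamma)\simeq\Gamma/\Gamma^{\mathrm{fix}}$.
\item A resolution of a normal variety with quotient singularities induces an isomorphism of fundamental groups.
\end{enumerate}
\end{thm}

\begin{proof}
These are \cite{Ar} and \cite[Thm.~7.8]{Ko}, respectively.
\end{proof}

\section{\bf Calabi--Yau manifolds $X$ and $Y$}

\subsection{Linear sections of a Hilbert scheme}\label{sub:constr}
We set
\[
S:=E\times\mP^1,\qquad W:=\mathfrak S_p,\qquad P:={\sf S}^p\mP^1\simeq\mP^p .
\]
Let $q\colon(\mP^1)^p\to P$ be the quotient by $W$. Let $C\subset P$ be the curve formed by the cycles $p[t]$ with $t\in\mP^1$. We define
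\[
(a,h)\colon S^{(p)}\to E\times P,\qquad
\sum_i[(x_i,t_i)]\longmapsto\Bigl(\sum_ix_i,\ \sum_i[t_i]\Bigr),
\]
and use the same letters for the induced morphisms on schemes over $S^{(p)}$. Translation by $x\in E$ on the first factor of $S$ satisfies
\begin{equation}\label{eq:transl}
a(\xi+x)=a(\xi)+px,\qquad h(\xi+x)=h(\xi).
\end{equation}
Therefore all the fibers of $a\colon S^{[p]}\to E$ are isomorphic. By generic smoothness,
\[
K:=a^{-1}(0)\subset S^{[p]}
\]
is smooth of pure dimension $2p-1$. The morphism $h\colon K\to P$ is surjective.

The cycles with $k$ distinct points form a locus of dimension $2k$ in $S^{(p)}$. Hence $S^{[p]}\times_{S^{(p)}}S^{[p]}$ has dimension $2p$ by Theorem \ref{thm:Hilb} (1). Using (\ref{eq:transl}) again, we see that $K\times_{S^{(p)}}K$ has dimension $2p-1$.

We take general linear subspaces $\Pi\subset\Pi_1\subset P$ of codimensions two and one, and set
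\[
K_1:=K\cap h^{-1}(\Pi_1),\qquad Y:=K\cap h^{-1}(\Pi),\qquad Z:=q^{-1}(\Pi).
\]
The hyperplanes of $P$ pull back to base point free linear systems. By Bertini's theorem and a dimension count, the following hold:
\begin{enumerate}
\item[(a)] $\Pi\cap C=\emptyset$.
\item[(b)] $K_1$, $Y$ and $Z$ are smooth of pure dimensions $2p-2$, $2p-3$ and $p-2$.
\item[(c)] $\dim(Y\times_{S^{(p)}}Y)\leq2p-3$.
\end{enumerate}
By (\ref{eq:transl}), the group $G=E[p]$ acts on $Y$. We set $X:=Y/G$.

\begin{thm}\label{thm:CY}
The action of $G$ on $Y$ is free. Both $X$ and $Y$ are Calabi--Yau manifolds of dimension $2p-3$, and
\[
\pi_1(Y)=1,\qquad\pi_1(X)\simeq(\mZ/p)^2 .
\]
\end{thm}

We prove this in Subsection \ref{sub:proofCY}, after describing $X$ and $Y$ as resolutions of finite quotients.

\subsection{$X$ and $Y$ as crepant resolutions}

\begin{lem}\label{lem:Z}
The variety $Z$ is connected with trivial canonical bundle, and $Z/W\simeq\Pi$. As a representation of $W$, the group $H^i(Z,\sO_Z)$ is the trivial character for $i=0$, the sign character for $i=p-2$, and zero otherwise.
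\end{lem}

\begin{proof}
Since $q^*\sO_P(1)=\sO(1,\dots,1)$, the canonical bundle of $Z$ is trivial by adjunction. We have the Koszul resolution
\[
0\to\sO(-2,\dots,-2)\to\sO(-1,\dots,-1)^{\oplus2}\to\sO\to\sO_Z\to0
\]
on $(\mP^1)^p$. The sheaf $\sO(-1,\dots,-1)$ is acyclic, and the cohomology of $\sO(-2,\dots,-2)$ is one-dimensional and lies in degree $p$. Hence $H^i(Z,\sO_Z)$ is one-dimensional for $i=0,\,p-2$ and vanishes otherwise.

Taking $W$-invariants is exact, so $Z/W\simeq\Pi$. In particular, $H^{p-2}(Z,\sO_Z)^W=0$. The only nontrivial character of $W$ is the sign.
\end{proof}

Let
\[
A:=\Bigl\{(x_1,\dots,x_p)\in E^p\ \Big|\ \sum_ix_i=0\Bigr\}\simeq E^{p-1}.
\]
Then $A\times Z\subset S^p$ is the scheme-theoretic inverse image of $\{0\}\times\Pi$ under $(a,h)$. The group $W$ acts faithfully on $A$, and hence on $A\times Z$. We set
\[
\overline Y:=(A\times Z)/W\subset S^{(p)} .
\]
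As a set, $Y$ is the inverse image of $\overline Y$ in $S^{[p]}$. The group $G$ embeds in $A$ by $g\mapsto(g,\dots,g)$. Its action on $A\times Z$ by translations commutes with $W$ and induces the action considered above.

\begin{lem}\label{lem:free}
The group $G$ acts freely on $\overline Y$, and hence on $Y$.
\end{lem}

\begin{proof}
Suppose that a nonzero element $g\in G$ fixes a cycle $\xi\in S^{(p)}$. Every orbit of $\langle g\rangle$ in $S$ has $p$ elements. Since $\xi$ has degree $p$, it consists of a single orbit. This orbit lies in one curve $E\times\{t\}$, so $h(\xi)\in C$. By condition (a), $\xi\notin\overline Y$.
\end{proof}

\begin{prop}\label{prop:res}
We have
\[
Y\simeq\rH_W(A\times Z),\qquad X\simeq\rH_W\bigl((A/G)\times Z\bigr).
\]
The actions of $W$ on $A\times Z$ and on $(A/G)\times Z$ both satisfy the hypotheses of Theorem $\ref{thm:BKR}$.
\end{prop}

\begin{proof}
The variety $\overline Y$ is connected by Lemma \ref{lem:Z}, and the proper surjection $Y\to\overline Y$ has connected fibers by Theorem \ref{thm:Hilb} (1). Thus $Y$ is connected. Being smooth, it is irreducible. The reduced subschemes form a nonempty open subset of $Y$, and they correspond exactly to the free $W$-orbits in $A\times Z$.

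Now $W\text{-}\Hilb(A\times Z)$ is a closed subscheme of $W\text{-}\Hilb(S^p)$. By Theorem \ref{thm:Hilb} (2), $\rH_W(A\times Z)$ is therefore the closure of these free orbits in $S^{[p]}$. This closure is $Y$.

The stabilizer of a point $m\in A\times Z$ is generated by transpositions. Each of them acts on $T_mS^p$ with determinant $(-1)^2=1$. The normal bundle of $A\times Z$ in $S^p$ is the pull-back of the normal bundle of $\{0\}\times\Pi$ in $E\times P$ under a $W$-invariant morphism. Hence the stabilizer acts trivially on the normal space at $m$, and with determinant one on $T_m(A\times Z)$. The bound on the fiber product is condition (c).

By Lemma \ref{lem:free}, we may apply Lemma \ref{lem:etale} to $M=A\times Z$, $\Gamma=W$ and $N=G$. It gives the description of $X$, and it shows that the stabilizers and their tangent representations on $(A/G)\times Z$ are those on $A\times Z$. With $\overline X:=\overline Y/G$, it also gives $Y\simeq X\times_{\overline X}\overline Y$. Thus $Y\times_{\overline Y}Y$ is a finite \'etale cover of $X\times_{\overline X}X$, and the latter has dimension at most $2p-3$ as well.
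\end{proof}

\subsection{Holomorphic forms and fundamental groups}\label{sub:proofCY}

\begin{proof}[{\bf Proof of Theorem $\ref{thm:CY}$}]
By Lemma \ref{lem:free} and Proposition \ref{prop:res}, $Y\to X$ is an \'etale $G$-cover of smooth projective varieties of dimension $d:=2p-3$.

\medskip
\noindent{\bf Step 1. Cohomology of the structure sheaves.}
Quotient singularities are rational, so
\[
H^i(Y,\sO_Y)=H^i(A\times Z,\sO)^W
=\bigoplus_j\Bigl(\wedge^jV\otimes H^{i-j}(Z,\sO_Z)\Bigr)^W,
\]
where $V=H^1(A,\sO_A)$ is the standard representation of $W$, of dimension $p-1$. Each $\wedge^jV$ with $0\leq j\leq p-1$ is irreducible. It is trivial only for $j=0$, and it is the sign character only for $j=p-1$.

By Lemma \ref{lem:Z}, $H^i(Y,\sO_Y)$ is one-dimensional for $i=0$ and for $i=(p-1)+(p-2)=d$, and it vanishes otherwise. Translations act trivially on $H^\bullet(A,\sO_A)$. Hence $H^i(X,\sO_X)=H^i(Y,\sO_Y)$ for all $i$.

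\medskip
\noindent{\bf Step 2. Canonical bundles.}
The canonical bundle of $A\times Z$ is trivial, and the quotient map to $\overline Y$ is \'etale in codimension one because the stabilizers have determinant one. Hence $K_{\overline Y}$ is torsion. By Theorem \ref{thm:BKR}, $Y\to\overline Y$ is crepant, so $K_Y$ and $K_X$ are torsion. Both have a nonzero section by Step 1 and Serre duality. They are therefore trivial.

\medskip
\noindent{\bf Step 3. Fundamental groups.}
By Theorem \ref{thm:pi1} (2), it suffices to show that $\overline Y$ is simply connected. Let $\widetilde Z$ be the universal cover of $Z$, and let $\Gamma_Z$ be the group of all lifts to $\widetilde Z$ of the elements of $W$. The quotient $\widetilde Z/\Gamma_Z=\Pi$ is simply connected. By Theorem \ref{thm:pi1} (1), $\Gamma_Z$ is generated by elements with a fixed point on $\widetilde Z$.

Write $A=\widetilde A/\Lambda$, where $\widetilde A$ is a vector space and
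\[
\Lambda=\Bigl\{(\lambda_1,\dots,\lambda_p)\in H_1(E,\mZ)^p\ \Big|\ \sum_i\lambda_i=0\Bigr\}.
\]
The group $\Gamma_Z$ acts linearly on $\widetilde A$ through $W$, and
\[
\overline Y=(\widetilde A\times\widetilde Z)/\Gamma,\qquad\Gamma:=\Lambda\rtimes\Gamma_Z .
\]
An element of $\Gamma_Z$ fixing $z\in\widetilde Z$ fixes $(0,z)$. Thus $\Gamma^{\mathrm{fix}}$ contains $\Gamma_Z$. Being normal, it also contains $\mu-w\mu$ for all $\mu\in\Lambda$ and $w\in W$.

Let $e_1,\dots,e_p$ be the standard basis of $\mZ^p$. Given $i\neq j$, choose a third index $k$; this is possible since $p\geq3$. For the transposition $w=(i\,j)$ and $\mu=(e_i-e_k)\otimes\lambda$, we have
\[
\mu-w\mu=(e_i-e_j)\otimes\lambda .
\]
These elements generate $\Lambda$. Hence $\Gamma^{\mathrm{fix}}=\Gamma$, and $\pi_1(\overline Y)=1$. It follows that $\pi_1(Y)=1$ and $\pi_1(X)\simeq G$.
\end{proof}

\begin{rem}\label{rem:composite}
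Suppose that $p$ is replaced by a composite number $n$, and let $\ell$ be a prime divisor of $n$. The cycles on $\mP^1$ divisible by $\ell$ form a subvariety of $\mP^n$ of dimension $n/\ell\geq2$, which meets $\Pi$. Over a point of this intersection there are cycles with sum zero fixed by an element of order $\ell$ in $E[n]$. So Lemma \ref{lem:free} holds only when the number of points is prime.
\end{rem}

\section{\bf Derived equivalence of $X$ and $Y$}

\subsection{The equivalence}

\begin{thm}\label{thm:equiv}
There is a $\mC$-linear exact equivalence $\sD^b(Y)\simeq\sD^b(X)$.
\end{thm}

For the proof, we identify $A/G$ with the dual of $A$.

\begin{lem}\label{lem:dual}
There is a $W$-equivariant isomorphism $A/G\simeq\widehat A$.
\end{lem}

\begin{proof}
The product principal polarization identifies $E^p$ with its dual, compatibly with $W$. Under this identification, the dual of the sum $E^p\to E$ is the diagonal embedding $\delta\colon E\to E^p$. Dualizing the exact sequence of abelian varieties
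\[
0\to A\to E^p\to E\to0,
\]
we obtain a $W$-equivariant isomorphism $\widehat A\simeq E^p/\delta(E)$. The natural homomorphism $A\to E^p/\delta(E)$ is equivariant and has the finite kernel $A\cap\delta(E)=\delta(G)$. It is surjective since both sides have dimension $p-1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem $\ref{thm:equiv}$}]
We have a chain of equivalences
\[
\sD^b(Y)\simeq\sD^b_W(A\times Z)\simeq\sD^b_W(\widehat A\times Z)
\simeq\sD^b_W\bigl((A/G)\times Z\bigr)\simeq\sD^b(X).
\]
The first and the last come from Proposition \ref{prop:res} and Theorem \ref{thm:BKR}. The second is Proposition \ref{prop:Mukai}, and the third follows from Lemma \ref{lem:dual}.
\end{proof}

\subsection{Rational cohomology}
Since their fundamental groups differ, $X$ and $Y$ are neither birational nor homotopy equivalent. Rational cohomology, however, does not distinguish them.

\begin{cor}\label{cor:rational}
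The group $G$ acts trivially on $H^\bullet(Y,\mQ)$. The pull-back $H^\bullet(X,\mQ)\to H^\bullet(Y,\mQ)$ is an isomorphism of graded rings and of Hodge structures. The Euler numbers of $X$ and $Y$ are zero.
\end{cor}

\begin{proof}
The pull-back is injective with image $H^\bullet(Y,\mQ)^G$. A derived equivalence induces an isomorphism of the total rational cohomology as vector spaces \cite[Prop.~5.33]{Huy}. Hence the pull-back is surjective. Finally, $e(X)=e(Y)=p^2e(X)$, so both Euler numbers vanish.
\end{proof}

\section{\bf Torsion in the cohomology of $Y$}

\subsection{Existence and degrees of torsion}

\begin{thm}\label{thm:tors}
\begin{enumerate}
\item $H^\bullet(Y,\mZ)$ contains an element of order $p$.
\item $H^j(Y,\mZ)$ is torsion free unless $p-1\leq j\leq3p-4$.
\item $\Br(Y)=0$ for $p\geq5$.
\end{enumerate}
\end{thm}

For (2), we compare $Y$ with the ambient variety $K$ by means of two lemmas.

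\begin{lem}\label{lem:K}
$H_\bullet(K,\mZ)$ is torsion free.
\end{lem}

\begin{proof}
Let $\mC^*$ act on $\mP^1$ in the standard way. The induced action on $S^{[p]}$ preserves $K$. For a $\mC^*$-action on a smooth projective variety, the integral homology is a direct sum of shifted copies of the integral homologies of the fixed components \cite{CG}. It thus suffices to show that $K^{\mC^*}$ has torsion free homology.

An invariant subscheme of $S$ of finite length is supported on $E\times\{0,\infty\}$. Its ideal on $E\times\mC$ has the form
\[
\bigoplus_{j\geq1}\sO_E(-D_j)\,t^{j-1},
\]
where $D_1\geq D_2\geq\cdots$ are effective divisors on $E$, almost all zero. The same description holds at $\infty$. The differences $D_j-D_{j+1}$ at $0$ and at $\infty$ identify each fixed component of $S^{[p]}$ with a product
\[
{\sf S}^{m_1}E\times\dots\times{\sf S}^{m_r}E,\qquad m_i\geq1
\]
(see \cite[Ch.~7]{Na}).

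The sum ${\sf S}^{m}E\to E$ is the projectivization of a vector bundle. So the component is a tower of projective bundles over $E^r$. Since $\sum_jD_j=\sum_jj(D_j-D_{j+1})$, the restriction of $a$ to the component factors through a homomorphism $E^r\to E$. The kernel of this homomorphism is a disjoint union of translates of an abelian variety. Hence every component of $K^{\mC^*}$ is a tower of projective bundles over an abelian variety, and its homology is torsion free.
\end{proof}

\begin{lem}\label{lem:Lef}
$H_i(Y,\mZ)\to H_i(K,\mZ)$ is an isomorphism for $i\leq p-3$.
\end{lem}

\begin{proof}
In a fiber of $h\colon S^{(p)}\to P$, the cycles with $k$ distinct points form a locus of dimension at most $k$. By Theorem \ref{thm:Hilb} (1), the fibers of $h\colon S^{[p]}\to P$ have dimension at most $p$. By (\ref{eq:transl}), the fibers of $h\colon K\to P$ have dimension at most $p-1$.

Consider the proper morphism $h\colon K\setminus K_1\to P\setminus\Pi_1\simeq\mC^p$. The sheaves $R^bh_*\mZ$ are constructible and vanish for $b>2p-2$. By Artin's vanishing theorem, a constructible sheaf on $\mC^p$ has no cohomology in degrees greater than $p$. The Leray spectral sequence gives
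\[
H^j(K\setminus K_1,\mZ)=0\qquad(j>3p-2).
\]
By Lefschetz duality,
\[
H_i(K,K_1;\mZ)\simeq H^{4p-2-i}(K\setminus K_1,\mZ)=0\qquad(i\leq p-1).
\]
The same argument applied to $K_1\setminus Y\to\Pi_1\setminus\Pi\simeq\mC^{p-1}$ gives
\[
H_i(K_1,Y;\mZ)\simeq H^{4p-4-i}(K_1\setminus Y,\mZ)=0\qquad(i\leq p-2).
\]
The assertion follows from the exact sequences of the two pairs.
\end{proof}

\begin{proof}[{\bf Proof of Theorem $\ref{thm:tors}$}]
(1) The kernel of a derived equivalence induces an isomorphism of topological $K$-groups (see \cite[\S2]{AT} and \cite{Ad}). By Theorem \ref{thm:equiv},
\[
K^0_{\mathrm{top}}(Y)\simeq K^0_{\mathrm{top}}(X).
\]
Since $H_1(X,\mZ)\simeq G$, there is a topological line bundle $L$ on $X$ such that $c_1(L)$ has order $p$. The class $[L]-1$ has zero rational Chern character, so it is torsion. Its order is divisible by $p$, because $c_1$ is additive on $K^0_{\mathrm{top}}(X)$. Thus $K^0_{\mathrm{top}}(Y)$ has $p$-torsion.

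Suppose that $H^\bullet(Y,\mZ)$ has no $p$-torsion, and localize the Atiyah--Hirzebruch spectral sequence of $Y$ at $p$. Its $E_2$-term is free over $\mZ_{(p)}$, and its differentials vanish rationally. Hence it degenerates, and $K^0_{\mathrm{top}}(Y)\otimes\mZ_{(p)}$ is free. This is a contradiction.

(2) By Lemmas \ref{lem:K} and \ref{lem:Lef}, $H_i(Y,\mZ)$ is torsion free for $i\leq p-3$. The universal coefficient theorem shows that $H^j(Y,\mZ)$ is torsion free for $j\leq p-2$. Poincar\'e duality shows the same for $j\geq(4p-6)-(p-3)=3p-3$.

(3) Since $H^2(Y,\sO_Y)=0$, the Brauer group of $Y$ is the torsion subgroup of $H^3(Y,\mZ)$. For $p\geq5$, it vanishes by (2).
\end{proof}

\subsection{Torsion of every prime order}

\begin{cor}
For every prime $\ell$, there is a simply connected Calabi--Yau manifold which has $\ell$-torsion in its integral cohomology and is derived equivalent to a Calabi--Yau manifold whose fundamental group is a nontrivial $\ell$-group.
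\end{cor}

\begin{proof}
For odd $\ell$, this follows from Theorems \ref{thm:CY}, \ref{thm:equiv} and \ref{thm:tors}. For $\ell=2$, take the double quintic symmetroid and the Reye congruence \cite{HT2,Ad}.
\end{proof}

\begin{thebibliography}{BKR}

\bibitem[Ad]{Ad} N.~Addington, \emph{The Brauer group is not a derived invariant}, in: Brauer groups and obstruction problems, Progr. Math. 320, Birkh\"auser, 2017; arXiv:1306.6538.

\bibitem[AB]{AB} N.~Addington and D.~Bragg, \emph{Hodge numbers are not derived invariants in positive characteristic}, with an appendix by A.~Petrov, Math. Ann. 387 (2023).

\bibitem[AT]{AT} N.~Addington and R.~Thomas, \emph{Hodge theory and derived categories of cubic fourfolds}, Duke Math. J. 163 (2014), 1885--1927.

\bibitem[Ar]{Ar} M.~A.~Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. 64 (1968), 299--301.

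\bibitem[Ba]{Bak} A.~Bak, \emph{The spectral construction for a $(1,8)$-polarized family of abelian varieties}, arXiv:0903.5488.

\bibitem[Br]{Bri} J.~Brian\c con, \emph{Description de $\Hilb^n\mC\{x,y\}$}, Invent. Math. 41 (1977), 45--89.

\bibitem[BKR]{BKR} T.~Bridgeland, A.~King and M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001), 535--554.

\bibitem[CG]{CG} J.~B.~Carrell and R.~M.~Goresky, \emph{A decomposition theorem for the integral homology of a variety}, Invent. Math. 73 (1983), 367--381.

\bibitem[Fo]{Fo} J.~Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. 90 (1968), 511--521.

\bibitem[GP]{GP} M.~Gross and S.~Pavanelli, \emph{A Calabi--Yau threefold with Brauer group $(\mZ/8\mZ)^2$}, Proc. Amer. Math. Soc. 136 (2008), 1--9.

\bibitem[Ha]{Ha} M.~Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. 14 (2001), 941--1006.

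\bibitem[HT1]{HT1} S.~Hosono and H.~Takagi, \emph{Towards homological projective duality for ${\sf S}^2\mP^3$ and ${\sf S}^2\mP^4$}, arXiv:1508.01997.

\bibitem[HT2]{HT2} S.~Hosono and H.~Takagi, \emph{Double quintic symmetroids, Reye congruences, and their derived equivalence}, J. Differential Geom. 104 (2016), 443--497.

\bibitem[Hu]{Huy} D.~Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford Univ. Press, 2006.

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Shafarevich maps and plurigenera of algebraic varieties}, Invent. Math. 113 (1993), 177--215.

\bibitem[KS]{KS} A.~Krug and P.~Sosna, \emph{Equivalences of equivariant derived categories}, J. Lond. Math. Soc. 92 (2015), 19--40.

\bibitem[Ma]{Ma} P.~Magni, \emph{Derived equivalences of generalized Kummer varieties}, preprint, 2022.

\bibitem[Mu]{Mu} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981), 153--175.

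\bibitem[Na]{Na} H.~Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, Univ. Lecture Ser. 18, Amer. Math. Soc., 1999.

\bibitem[OS]{OS} K.~Oguiso and S.~Schr\"oer, \emph{Enriques manifolds}, J. Reine Angew. Math. 661 (2011), 215--235.

\bibitem[Pl]{Pl} D.~Ploog, \emph{Equivariant autoequivalences for finite group actions}, Adv. Math. 216 (2007), 62--74.

\bibitem[Re]{Ren} J.~V.~Rennemo, \emph{The homological projective dual of $\operatorname{Sym}^2\mP(V)$}, Compos. Math. 156 (2020); arXiv:1509.04107.

\bibitem[Sca]{Sca} L.~Scala, \emph{Cohomology of the Hilbert scheme of points on a surface with values in representations of tautological bundles}, Duke Math. J. 150 (2009), 211--267.

\bibitem[Sch]{Sch} C.~Schnell, \emph{The fundamental group is not a derived invariant}, in: Derived categories in algebraic geometry, Eur. Math. Soc., 2012, 279--285.

\bibitem[Th]{Th} M.~Thaddeus, \emph{Mirror symmetry, Langlands duality, and commuting elements of Lie groups}, Int. Math. Res. Not. 2001, no.~22, 1169--1193.

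\end{thebibliography}
\end{document}
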